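# Monotone forward–backward SDEs by a single explicit contraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ahuja, Ren and Yang proved that fully coupled forward–backward SDEs with monotone functional coefficients are uniquely solvable on any finite time interval. Their proof, like those of later generalizations, uses the method of continuation. We give a direct proof: the Picard iteration becomes a contraction when it is relaxed by a suitable *complex* parameter. The argument consists of two applications of Itô's formula and the completion of a square. It also gives the conditional stability estimate and an explicit, geometrically convergent iteration.

## 1. The theorem

Fix $0\le s<T$. Let $W$ be a $d$-dimensional Brownian motion on a complete filtered probability space $(\Omega,\mathcal F,(\mathcal F_t),\mathbb P)$. Put $V=\mathbb R^n\times\mathbb R^{n\times d}$, with the Euclidean inner product. Let $\mathcal H$ be the Hilbert space of progressively measurable $V$-valued processes in $L^2([s,T]\times\Omega)$.

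Given $\xi\in L^2(\mathcal F_s;\mathbb R^n)$, consider

$$
\begin{aligned}
dX_t&=B(t,X_t,Y_t,Z_t)\,dt+\Sigma(t,X_t,Y_t,Z_t)\,dW_t, & X_s&=\xi,\\
dY_t&=F(t,X_t,Y_t,Z_t)\,dt+Z_t\,dW_t, & Y_T&=G(X_T).
\end{aligned}\tag{1}
$$

The coefficients are *functionals*: they map square-integrable random variables to square-integrable random variables. They may therefore depend on laws or conditional laws. A solution is a progressively measurable triple in $L^2([s,T]\times\Omega)$, with $X$ and $Y$ continuous, that satisfies (1).

We use two conventions that are implicit in [1]:

- $G$ preserves $\mathcal F_T$-measurability.
- Every $\eta\in L^2(\mathcal F_T)$ has a martingale representation $\eta=\mathbb E[\eta\mid\mathcal F_s]+\int_s^TZ\,dW$.

The case $B=\Sigma=F=0$, $G\equiv\eta$ shows that neither can be omitted. Section 5.2 gives the version for general filtrations.

Write $p=(Y,Z)$ and $A=(B,\Sigma)$. Both take values in $V$. The measurability and integrability assumptions of [1] are as follows.

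**(H0)** The processes $A(t,X_t,p_t)$ and $F(t,X_t,p_t)$ are progressively measurable whenever $(X,p)$ is progressively measurable and square integrable. Moreover,
$$\mathbb E\int_s^T\big(|A(t,0,0)|^2+|F(t,0,0)|^2\big)\,dt<\infty.$$

For a time $t$ and two arguments $(X,p)$, $(X',p')$, write $\Delta X=X-X'$, $\Delta A=A(t,X,p)-A(t,X',p')$, and so on. Define the *dissipation*
$$D=-\mathbb E\,[\Delta F\cdot\Delta X+\Delta A\cdot\Delta p].$$
We assume that there are constants $L\ge1$ and $\kappa\ge0$ such that, for all times and all pairs of arguments:

**(H1)** $D\ge0$ and $\mathbb E[\Delta G\cdot\Delta X]\ge0$.

**(H2)** $\mathbb E|\Delta F|^2\le L\,\mathbb E(|\Delta X|^2+|\Delta p|^2)$ and $\mathbb E|\Delta G|^2\le L\,\mathbb E|\Delta X|^2$.

**(H3)** $\mathbb E|\Delta A|^2\le L\,\mathbb E|\Delta X|^2+\kappa D$.

**Theorem 1.** *Under (H0)–(H3), system (1) has a unique solution.*

This contains the main theorem of Ahuja, Ren and Yang [1, Theorem 1]. They assume (H0), (H2) with a constant $K$, the monotonicity of $G$, and

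$$
\mathbb E|\Delta B|^2,\ \mathbb E|\Delta\Sigma|^2\le K\,\mathbb E\big(|\Delta X|^2+|c_t\Delta p|^2\big),
\qquad D\ge\beta\,\mathbb E|c_t\Delta p|^2. \tag{2}
$$

Here $\beta>0$, and $c_t(Y,Z)=c^{(1)}_tY+c^{(2)}_tZ$ is a bounded linear operator. Thus (H1)–(H3) hold with $L=\max(1,2K)$ and $\kappa=2K/\beta$.

They also require their inequalities to hold on each event of a subfiltration $(\mathcal G_t)$. This is needed only for the conditional estimate of Section 4.

## 2. Previous proofs and what is new

**Continuation.** Monotone forward–backward systems were solved by Hu and Peng [2], Yong [3], and Peng and Wu [4] by the method of continuation. The proof in [1] runs two successive continuations. It refers to [4] for both contraction estimates and for the base case, and proves uniqueness separately.

One continuation can suffice, as in Carmona and Delarue [5]. Continuation remains the method in the later results of Reisinger, Stockinger and Zhang [6], Jackson and Tangpi [7], Bensoussan, Huang, Tang and Yam [8], and Keyworth [9]. Conditions close to (H3) appear in [6, 8, 13], and I do not claim this weakening of (2) as new.

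The simplest proof I know of at the generality of Theorem 1 is such a single continuation. It has three layers:

1. An a priori estimate for coupled systems with arbitrary source terms, uniform along a homotopy. This combines the product rule with a forward and a backward estimate.
2. A contraction, each evaluation of which solves a coupled system.
3. An induction along the homotopy.

**Other methods.** These need additional hypotheses.

- Ordinary Picard iteration requires a short horizon, weak coupling or strong dissipativity [10, 11].
- Patching local solutions through a decoupling field [12] needs a local existence theorem. The standard one restricts the product of the Lipschitz constants of $G$ and of $\Sigma$ in $Z$.
- Meynard [13] writes monotone systems as variational inequalities and solves them by extragradient methods. The volatility there is constant and the coefficients do not depend on $Z$.

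**What is new.** We prove Theorem 1 with one explicit contraction on the whole interval. Evaluating it requires only evaluating the coefficients, integrating, and representing one martingale.

The estimates we need correspond to layer 1 alone, without the homotopy or the source terms. Layers 2 and 3 are replaced by completing a square and applying Banach's theorem once. No existence theorem for nonlinear SDEs, BSDEs or auxiliary coupled systems is used, and no surjectivity theorem for monotone operators. To my knowledge this contraction has not appeared before.

Several ingredients are classical. The product rule in Step 2 is the computation of [2, 4]. Exponential weights are used in [11], and time-dependent indefinite quadratic forms in [3]. Obtaining a contraction by relaxation goes back to Zarantonello [14]. The new ingredient is the rotation $J$ below.

## 3. Proof of Theorem 1

Integrals without limits are over $[s,T]$ with respect to $dt$. Set
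$$\lambda=1+4L,\qquad w_t=2L\,e^{\lambda(T-t)},\qquad m=\tfrac12\kappa w_s .$$
On $\mathcal H\times\mathcal H$ define an equivalent inner product and a linear operator by
$$
\langle(a,p),(a',p')\rangle=\mathbb E\int\big(w\,a\cdot a'+w^{-1}p\cdot p'\big),
\qquad J(a,p)=(-p/w,\ wa).
$$
Then $J^2=-I$, $\|Ju\|=\|u\|$ and $\langle Ju,u\rangle=0$. So $J$ acts like multiplication by $i$.

### Step 1. The Picard map

The functional $A$ is Lipschitz in $L^2$, uniformly in $t$. Under (2) this is immediate. In general it follows from (H2), (H3) and
$$\kappa D\le\kappa\,\mathbb E|\Delta F||\Delta X|+\tfrac12\mathbb E|\Delta A|^2+\tfrac12\kappa^2\,\mathbb E|\Delta p|^2 .$$
By (H0), both $A$ and $F$ therefore send square-integrable progressive processes to processes of the same kind.

Given $u=(a,p)\in\mathcal H\times\mathcal H$ with $a=(b,\sigma)$, define in turn
$$
\begin{aligned}
X_t&=\xi+\int_s^tb_r\,dr+\int_s^t\sigma_r\,dW_r,\\
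\hat a_t&=A(t,X_t,p_t),\\
\hat Y_t&=G(X_T)-\int_t^TF(r,X_r,p_r)\,dr-\int_t^T\hat Z_r\,dW_r .
\end{aligned}
$$
In the last line, the terminal value and the drift are already known. The martingale representation of $G(X_T)-\int_s^T F(r,X_r,p_r)\,dr$ thus determines a unique $\hat p=(\hat Y,\hat Z)\in\mathcal H$.

Put $\Phi(u)=\hat u=(\hat a,\hat p)$. The equation $\hat a=a$ is the forward equation in (1), and $\hat p=p$ is the backward one. Hence solutions of (1) correspond bijectively to fixed points of $\Phi$.

Now take any two inputs $u,u'$. Write $x=\Delta X$, $(y,z)=\Delta\hat p$ and $f=\Delta F$. Let $D_t$ be the dissipation of the pair $(X_t,p_t)$, $(X'_t,p'_t)$, which is defined for almost every $t$. Then
$$
dx=\Delta b\,dt+\Delta\sigma\,dW,\quad x_s=0,
\qquad dy=f\,dt+z\,dW,\quad y_T=\Delta G .
$$
By Doob's inequality, $x$ and $y$ have square-integrable suprema. The stochastic integrals in the next two steps therefore have mean zero.

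### Step 2. The product rule

By (H1) and Itô's formula,
$$0\le\mathbb E[x_T\cdot y_T]=\mathbb E\int(x\cdot f+\Delta a\cdot\Delta\hat p).$$
Since $\mathbb E[x_t\cdot f_t]=-D_t-\mathbb E[\Delta\hat a_t\cdot\Delta p_t]$, this says that
$$
\int D\ \le\ \mathbb E\int(\Delta a\cdot\Delta\hat p-\Delta p\cdot\Delta\hat a)\ =\ \langle J\Delta u,\Delta\hat u\rangle. \tag{3}
$$

### Step 3. The energy estimate

Let $Q=\tfrac12w|x|^2-w^{-1}|y|^2$. Then $Q_s\le0$, and (H2) gives $\mathbb EQ_T\ge(L-\tfrac12)\mathbb E|x_T|^2\ge0$. By Itô's formula,
$$
0\le\mathbb E\int\Big[\frac w2\big(-\lambda|x|^2+2x\cdot\Delta b+|\Delta\sigma|^2\big)-\frac1w\big(\lambda|y|^2+2y\cdot f+|z|^2\big)\Big].
$$
Use $2x\cdot\Delta b\le|x|^2+|\Delta b|^2$ and $-2y\cdot f\le4L|y|^2+|f|^2/(4L)$. Since $\lambda=1+4L$, we get
$$
\mathbb E\int\Big(2Lw|x|^2+\frac{|\Delta\hat p|^2}{w}\Big)\le\mathbb E\int\Big(\frac w2|\Delta a|^2+\frac{|f|^2}{4Lw}\Big).
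$$
By (H2) and $L,w\ge1$, we have $\mathbb E\frac{|f|^2}{4Lw}\le\mathbb E\big(Lw|x|^2+\frac{|\Delta p|^2}{2w}\big)$. Therefore
$$
\mathbb E\int\Big(Lw|x|^2+\frac{|\Delta\hat p|^2}{w}\Big)\le\tfrac12\|\Delta u\|^2 .
$$
By (H3), $D_t\ge0$ and $w_t\le w_s$, we also have $w_t\,\mathbb E|\Delta\hat a_t|^2\le Lw_t\,\mathbb E|x_t|^2+2mD_t$. Hence
$$
\|\Delta\hat u\|^2\le\tfrac12\|\Delta u\|^2+2m\int D. \tag{4}
$$

### Step 4. Completing the square

Inequalities (3) and (4) give $\|\Delta\hat u\|^2-2m\langle J\Delta u,\Delta\hat u\rangle\le\frac12\|\Delta u\|^2$. Equivalently,
$$
\|\Delta\hat u-mJ\Delta u\|^2\le\big(m^2+\tfrac12\big)\|\Delta u\|^2 .
$$
The operator $I-mJ$ multiplies every squared norm by exactly $m^2+1$, and its inverse is $(I+mJ)/(m^2+1)$. So
$$
\Psi=(I-mJ)^{-1}(\Phi-mJ)
$$
is a contraction of $\mathcal H\times\mathcal H$, with ratio
$$q=\Big(\frac{m^2+1/2}{m^2+1}\Big)^{1/2}<1.$$
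The maps $\Psi$ and $\Phi$ have the same fixed points. By Banach's theorem there is exactly one. ∎

The contraction can be written as
$$
\Psi(u)=u+(I-mJ)^{-1}\big(\Phi(u)-u\big). \tag{5}
$$
This is Picard iteration with relaxation parameter $1/(1-im)$. From any starting point, its $k$-th iterate is within $O(q^k)$ of the fixed point.

## 4. The conditional stability estimate

The same contraction gives the companion estimate [1, Theorem 2]. Write $\mathbb E_\Gamma=\mathbb E[\mathbf 1_\Gamma\,\cdot\,]$. Call an event $\Gamma\in\mathcal F_s$ *admissible* if (H1)–(H3) also hold with $\mathbb E_\Gamma$ in place of $\mathbb E$, including in the definition of $D$. Under the assumptions of [1], every $\Gamma\in\mathcal G_s$ is admissible.

**Theorem 2.** *Let the data $(\xi,A,F,G)$ and $(\xi',A',F',G')$ satisfy (H0)–(H3), with solutions $(X,p)$ and $(X',p')$. Put*
$$\bar A_t=(A-A')(t,X'_t,p'_t),\quad \bar F_t=(F-F')(t,X'_t,p'_t),\quad \bar G=(G-G')(X'_T).$$
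*Let $\Gamma$ be admissible for $(A,F,G)$, and set*
$$\varepsilon^2=\mathbb E_\Gamma\Big[|\xi-\xi'|^2+|\bar G|^2+\int\big(|\bar A|^2+|\bar F|^2\big)\Big].$$
*Then, with $C$ depending only on $L,\kappa,T$,*
$$
\mathbb E_\Gamma\Big[\sup_t|X_t-X'_t|^2+\sup_t|Y_t-Y'_t|^2+\int|Z-Z'|^2\Big]\le C\varepsilon^2 .
$$

*Proof.* Since $\Gamma\in\mathcal F_s$, the stochastic integrals in Section 3 also have mean zero under $\mathbb E_\Gamma$. Steps 2–4 therefore hold verbatim for the seminorm $\|\cdot\|_\Gamma$ defined using $\mathbb E_\Gamma$. So does the Lipschitz bound for $A$.

Let $u=(a,p)$ and $u'=(a',p')$ be the fixed points for the two sets of data. Let $\Phi$ and $\Psi$ refer to the first set. Then $\|u-u'\|_\Gamma\le q\|u-u'\|_\Gamma+\|\Psi(u')-u'\|_\Gamma$, so (5) gives
$$
(1-q)\|u-u'\|_\Gamma\le\|\Phi(u')-u'\|_\Gamma . \tag{6}
$$

For any square-integrable Itô processes $dx=b\,dt+\sigma\,dW$ and $dy=f\,dt+z\,dW$, Doob's inequality and Itô's isometry give
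$$
\begin{aligned}
\mathbb E_\Gamma\sup_t|x_t|^2&\le C\,\mathbb E_\Gamma\Big[|x_s|^2+\int(|b|^2+|\sigma|^2)\Big],\\
\mathbb E_\Gamma\Big[\sup_t|y_t|^2+\int|z|^2\Big]&\le C\,\mathbb E_\Gamma\Big[|y_T|^2+\int|f|^2\Big].
\end{aligned}\tag{7}
$$
For the second bound, apply them to the martingale $y_t-\int_s^tf_r\,dr$.

The forward process used to compute $\Phi(u')$ is $X'+\delta$, where $\delta=\xi-\xi'$. So the first component of $\Phi(u')-u'$ is
$$A(t,X'_t+\delta,p'_t)-A'(t,X'_t,p'_t).$$
The second component is a pair $(y,z)$ as in (7), with
$$f_t=F(t,X'_t+\delta,p'_t)-F'(t,X'_t,p'_t),\qquad y_T=G(X'_T+\delta)-G'(X'_T).$$
The Lipschitz bounds and (7) give $\|\Phi(u')-u'\|_\Gamma\le C\varepsilon$. By (6), $\|u-u'\|_\Gamma\le C\varepsilon$.

Finally, apply the first bound in (7) to $X-X'$, whose coefficients are $a-a'$. Then apply the second bound to $Y-Y'$, using (H2). ∎

## 5. Complements

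### 5.1. No real relaxation parameter works

Take $n=2$, $[s,T]=[0,1]$ and $0<\beta\le1$. Let $R$ be the rotation of the plane by $\pi/2$, and set
$$B=(R-\beta)Y,\qquad \Sigma=0,\qquad F=0,\qquad G(X)=-RX .$$
The assumptions of [1] hold with $K=2$ and $c_t(Y,Z)=Y$.

For $\xi=0$, the map $\Phi$ is linear. Consider inputs with $\sigma=Z=0$ and with $b,Y$ deterministic and constant. On these, $\Phi$ acts by
$$(b,Y)\mapsto\big((R-\beta)Y,\,-Rb\big).$$
Its eigenvalues include $\pm\nu$, where $\nu^2=1+i\beta$ and $\operatorname{Re}\nu>1$. For each real $\theta\ne0$, one of the numbers $1+\theta(\pm\nu-1)$ has real part greater than $1$. Hence $I+\theta(\Phi-I)$ is not a contraction for any real $\theta$, in any norm.

For deterministic $\xi$, the solution of this example has $X_1=R\xi/\beta$. So the stability constant must depend on $\beta$, although [1] denotes it by $C_{K,T}$.

### 5.2. General filtrations

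Suppose the filtration satisfies the usual conditions but lacks the representation property. Add a term $dN_t$ to the backward equation, where $N$ is a square-integrable martingale orthogonal to $W$ with $N_s=0$, and allow $Y$ to be càdlàg.

In Step 1, use the Kunita–Watanabe decomposition in place of martingale representation. Step 2 is unchanged, because $[N,W]=0$. The right side of the first display in Step 3 gains the term $-\mathbb E\int_s^T w_t^{-1}\,d[N-N']_t$. This term is nonpositive and can be dropped. The same proof thus gives a unique solution $(X,Y,Z,N)$.

### 5.3. Applications

Sections 3 and 4 of [1] treat equations with conditional laws, decoupling functions, and mean field games with common noise. They use the general theory only through Theorems 1 and 2 of that paper, both of which are proved above. The derivations of those applications are unaffected, and we do not repeat them.
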